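# Finite or Infinite Trees: Arbitrary Signatures, Regular Predicates and Exact Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djelloul, Dao and Frühwirth gave a complete axiomatization and a first-order constraint solver for finite or infinite trees with a predicate *finite*, assuming a constant and infinitely many non-constant function symbols. We remove this assumption and replace *finite* by any finite compositional colouring of the trees. This covers sorts and, over a finite signature, all predicates definable in monadic second-order logic. We give a complete axiomatization and a solver which returns explicit solved forms. We then determine the exact complexity of sentences with $k$ quantifier blocks, for every $k$ and every polynomial-time colouring. Exactly three behaviours occur. For the theory of Djelloul, Dao and Frühwirth, when some symbol has arity at least two, the problem is $\Sigma^p_k$-complete for $k\le2$ and $(k-2)$-NEXPTIME-complete for $k\ge3$. With only finitely many non-constant symbols it becomes $(k-1)$-NEXPTIME-complete.

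## 1 Introduction

The first-order theory of finite trees is decidable by the work of A. Mal'cev [12]. M. Maher [11] axiomatized the algebras of finite, rational and infinite trees, and H. Comon and P. Lescanne [6] gave another decision procedure. K. Djelloul, T. Dao and T. Frühwirth [8] added the predicate *finite*. They proved their extended theory $T$ complete by means of a solver which turns every formula into *true*, *false*, or a disjunction displaying its solutions. Their signature must contain a constant and infinitely many non-constant symbols. F. Zaiser and L. Ong [21] extended this solver to many-sorted signatures in which a sort may have finitely many generators, provided it has at least two.

Richer predicates have also been studied. H. Comon and C. Delor [5] decided the first-order theory of *finite* trees with regular membership constraints. For infinite trees, J. Niehren, A. Podelski and R. Treinen [13] gave satisfiability and entailment tests for a class of membership constraints.

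Concerning complexity, these theories are non-elementary as soon as the signature provides a pairing function [4, 7, 9, 19]. S. Vorobyov and A. Voronkov [20] classified the related problem for non-recursive logic programs according to the signature. T. Zhang, H. Sipma and Z. Manna [22] obtained a $k$-fold exponential upper bound for $k$ quantifier alternations over finite trees, even with a length function; see [10] for a recent account. R. Pichler [15] showed that $\exists^*\forall^*$ problems in conjunctive normal form are NP-complete.

To our knowledge, two questions remained. Can full first-order constraints over infinite trees be solved in the presence of arbitrary regular predicates? And what is the exact cost of each quantifier alternation? We answer both. For trees with the predicate *finite*, over any signature with at least two symbols, deciding sentences with $k$ blocks, the first one existential, is complete for the following classes.

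| Signature | $k=1$ | $k=2$ | $k\ge3$ |
|---|---|---|---|
| all arities at most 1 | NP | $\Sigma_2^p$ | $\Sigma_k^p$ |
| some arity at least 2, infinitely many non-constant symbols | NP | $\Sigma_2^p$ | $(k-2)$-NEXPTIME |
| some arity at least 2, finitely many non-constant symbols | NP | NEXPTIME | $(k-1)$-NEXPTIME |

The hypothesis of [8] on non-constant symbols is therefore unnecessary for completeness, but it lowers the tower of exponentials by exactly one level.

Several of our tools are borrowed. Reachable variables and the shape of the solved forms come from [8]. The choice of generic values is a form of the independence of disequations [3]. Comparing trees up to a bounded depth is classical [9, 2], and one exponential per block is the cost found in [22]. The lower bounds use Savitch's halving argument [17] and the idea of storing long computations in trees [9, 4].

### Overview of the paper

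Section 2 introduces coloured trees and Section 3 their theory $T_\chi$. Section 4 presents the solver and deduces completeness (Theorem 4.4.1). Section 5 proves the complexity classification (Theorem 5.5.1). The new contributions are the axiomatization and the solver for all compositional colourings, the small witness property 5.3.1, the lower bounds for each number of blocks, and the resulting trichotomy.

## 2 The structure of coloured trees

### 2.1 Trees and systems

Let $F$ be any non-empty countable set of function symbols. We write $Tr$ for the algebra of finite or infinite trees over $F$, and $Ra$ for the subalgebra of rational trees, those with finitely many subtrees. The tree $f(a_1,\dots,a_l)$ has *root* $f$ and *children* $a_1,\dots,a_l$.

A *system* on a finite set $V$ of variables, called *nodes*, is a conjunction of equations $v=f(v_1,\dots,v_l)$ with distinct left-hand sides. Such a node $v$ is *inner*, even if $l=0$, and the $v_i$ are its children. The other nodes are *leaves*. Paths go from nodes to their children, and every node is reachable from itself. In $Tr$ and in $Ra$, every valuation of the leaves extends to exactly one solution [8, Section 3.3].

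### 2.2 Colourings

**Definition 2.2.1.** A *colouring* is a map $\chi$ from $Tr$ onto a finite set $C$. It is *compositional* if, in every system, the colours of the solution depend only on the colours of the leaves. It is *polynomial* if moreover these colours can be computed in polynomial time from the system and the colours of its leaves.

In particular, the colour of $f(a_1,\dots,a_l)$ then depends only on $f$ and the colours of the $a_i$.

**Example 2.2.2.** The following colourings are polynomial, and so are their products.

1. *Finiteness.* A node has an infinite value exactly when it reaches a cycle or a leaf with an infinite value.
2. *Sorts.* Given finitely many sorts and polynomial-time computable types for the symbols, colour a tree by its sort, or by $\bot$ if it is ill-sorted. It suffices to inspect the reachable equations and leaves.
3. *Regular predicates.* Let $F$ be finite, and take finitely many sets of trees definable in monadic second-order logic. By Rabin's theorem [16], there is a nondeterministic parity tree automaton which accepts each of them from some state. Colour a tree by the set of states from which it is accepted.

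To check the third case, consider the following parity game on the pairs (node, state) of a system. At an inner node the first player picks a transition, and her opponent picks a child. At a leaf she wins if the state belongs to the colour of the leaf. An accepting run gives a winning strategy. Conversely, a winning strategy unfolds into an accepting run, completed below the leaves by accepting runs. The game depends only on the system and the colours of the leaves. It has a fixed number of priorities, so it is solvable in polynomial time.

**Property 2.2.3.** Let $\chi$ be compositional, and let $S$ be the set of trees whose colour class is finite. Then $S$ is a finite set of rational trees, closed under subtrees. Giving each tree of $S$ a colour of its own preserves compositionality and polynomiality.

*Proof.* Replacing a child by another tree of the same colour changes the parent but not its colour. So $S$ is closed under children. It is finite because $C$ is, and hence its members are rational.

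If a node has its value in $S$, so do all the leaves it reaches. Their new colours determine their values, and thus the value of the node. Whether a node equals a given tree of $S$ is tested by following both in parallel, which is a reachability problem on $V\times S$. ∎

The new colours are definable, since a rational tree is described by a system without leaves. From now on $\chi$ is compositional and refined in this way. Each colour is thus *singular* (it has one tree) or *large* (it has infinitely many).

Let $F_q$ be the set of roots of the trees of colour $q$. We call $q$ *closed* if $F_q$ is finite, and *open* otherwise. Open colours are large.

## 3 The extended theory $T_\chi$

### 3.1 Formal preliminaries

Formulas are built from equality, the symbols of $F$, and a unary predicate $q(x)$ for each colour $q$. A $\Sigma_k$ formula is a prenex formula with $k$ alternating, possibly empty, blocks of quantifiers, the first one existential. Its matrix is arbitrary. The class $\Pi_k$ is dual.

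Put $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-NEXPTIME is nondeterministic time $\exp_j(n^{O(1)})$. Reductions are polynomial-time and many-one.

### 3.2 The axioms of $T_\chi$

The axioms are the universal closures of the following statements. The first three are Maher's.

- **(A1)** $f(\bar x)\ne g(\bar y)$ for distinct symbols $f,g$.
- **(A2)** $f(\bar x)=f(\bar y)\to\bigwedge_i x_i=y_i$.
- **(A3)** Each system has exactly one solution for each valuation of its leaves.
- **(A4)** Each individual has exactly one colour.
- **(A5)** In a solution of a system whose leaves have given colours, the inner nodes have the colours prescribed by Definition 2.2.1.
- **(A6)** $q(x)\to\bigvee_{f\in F_q}\exists\bar y\;x=f(\bar y)$ for each closed colour $q$.
- **(A7)** A singular colour has exactly one individual. A large colour has at least $j$ individuals, for every $j$.

By (A1) and (A2), an individual of a model has at most one root and one tuple of children. It may have no root.

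### 3.3 The models of $T_\chi$

Clearly $Tr$ is a model of $T_\chi$.

**Property 3.3.1.** For the colouring by regular predicates, $Ra$ is also a model.

*Proof.* Only (A7) needs an argument. Every non-empty regular set contains a rational tree [16], and deleting finitely many rational trees preserves regularity. So each large colour contains infinitely many rational trees. ∎

**Property 3.3.2.** Let $q$ be open and $G\subseteq F$ finite. Every model has infinitely many individuals of colour $q$ with no root in $G$.

*Proof.* For each $f\in F_q\setminus G$, take a tree of colour $q$ with root $f$. Apply $f$ to individuals having the colours of its children. The results have colour $q$ by (A5) and are distinct by (A1). ∎

## 4 Solving first-order constraints in $T_\chi$

Fix a finite set $G\subseteq F$ which contains $F_q$ for every closed $q$. Let $r\ge1$ bound the arities in $G$.

### 4.1 Diagram

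**Definition 4.1.1.** A *diagram* $\Gamma$ on $\bar x$ consists of:

- a system on a set $V$, with symbols in $G$;
- a colour $q_v$ for each node $v$;
- a set of *marked* leaves;
- a *named* node $\nu(x)$ for each variable $x$ of $\bar x$.

The formula $\delta_\Gamma$ is the conjunction of the equations, the atoms $q_v(v)$, the disequations between distinct nodes, and the formulas $\neg\exists\bar y\;v=g(\bar y)$ for $v$ marked and $g\in G$. We write $\Gamma(\bar x)$ for $\exists V\,(\delta_\Gamma\wedge\bigwedge_x x=\nu(x))$.

A *congruence* is an equivalence relation on $V$ in which every leaf is alone in its class, and equivalent inner nodes have the same symbol and equivalent children. The diagram is *consistent* if:

1. the colours of the inner nodes are those induced by the colours of the leaves;
2. inner nodes have large colours, marked leaves have open colours, and no singular colour is used twice;
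3. equality is the only congruence.

For a polynomial colouring, consistency is testable in polynomial time; condition 3 is tested by partition refinement.

**Property 4.1.2.** If $\delta_\Gamma$ is satisfiable in a model of $T_\chi$, and all inner and marked nodes have large colours, then $\Gamma$ is consistent.

*Proof.* Conditions 1 and 2 follow from (A5), (A6) and (A7). Given a congruence, solve the quotient system with the same values on the leaves. Its solution lifts to the original system. By (A3), equivalent nodes have equal values, so they are the same node. ∎

### 4.2 Explicit solved form

Let $\Gamma$ be a consistent diagram on $\bar x\bar y$. Let $R$ be the set of nodes reachable from $\nu(\bar x)$. Call a leaf *free* if it lies outside $R$ and has a large colour. Let $W\supseteq R$ be the set of nodes which reach no free leaf.

For an inner node $w\in W\setminus R$, let $H_w$ be the set of nodes reachable from $w$ by paths avoiding $R$. For each leaf $u\in R$, put

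$$\beta_{u,w}:=\exists H_w\,\bigl(u=w\ \wedge\ \text{the equations and colour atoms of the nodes of }H_w\bigr).$$

**Definition 4.2.1.** The *explicit solved form* of $\Gamma$ in $\bar x$ is

$$\mathrm{Sol}_{\bar x}\Gamma:=\exists R\,\Bigl(\delta_{\Gamma|R}\wedge\bigwedge_x x=\nu(x)\wedge\bigwedge_{u,w}\neg\beta_{u,w}\Bigr).$$

As in [8], every quantified variable is reachable from a free variable, and negations are not nested. To obtain the solutions, one gives the leaves of $R$ values of the stated colours, solves the system, and discards the listed exceptions.

**Property 4.2.2.** We have $T_\chi\models\exists\bar y\,\Gamma(\bar x,\bar y)\leftrightarrow\mathrm{Sol}_{\bar x}\Gamma$.

*Proof, first part: the nodes of $W$.* Take a valuation of $R$ satisfying $\delta_{\Gamma|R}$ in some model. The leaves of $W\setminus R$ have singular colours. By (A3), (A5) and (A7), the valuation has exactly one extension to $W$ which satisfies the equations and colours. The formula $\beta_{u,w}$ says that this extension gives $u$ and $w$ the same value. The implication from left to right follows.

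Conversely, suppose that no $\beta_{u,w}$ holds. A leaf of singular colour differs in value from all other nodes, by condition 2. Any other leaf of $W$ lies in $R$. It differs from the other nodes of $R$ by $\delta_{\Gamma|R}$, and from the inner nodes of $W\setminus R$ by assumption.

By (A1) and (A2), equality of values on $W$, extended by the identity elsewhere, is therefore a congruence. So the valuation of $W$ is injective.

*Proof, second part: the free leaves.* We give values to the free leaves one at a time. Let $W'$ be the set of nodes whose reachable leaves all have values, and assume that its valuation is injective. Let $z$ be the next free leaf, and let $W''$ be the corresponding set once $z$ has a value.

There are infinitely many candidates $a$ for $z$, by (A7), or by Property 3.3.2 if $z$ is marked. Each gives a valuation $v\mapsto v^a$ of $W''$ satisfying the equations and colours. It suffices to show that each pair of distinct nodes is identified by at most one candidate.

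Let $a\ne b$ be candidates. Put $v\approx w$ if $v^a=w^a$ and $v^b=w^b$. A node $w\in W''\setminus W'$ reaches $z$, so $w^a\ne w^b$ by (A2). A node $w\in W'$ has $w^a=w^b$. Hence each node of $W'$ is alone in its class.

Suppose that $z\approx w$ with $w\neq z$. Then $w$ has an equation $w=f(\bar w)$. Both valuations solve the equations of $W''\setminus W'$ together with $z=f(\bar w)$, and they agree on $W'$. By (A3) we get $a=b$, a contradiction.

So all leaves are alone in their classes, and $\approx$ is a congruence by (A1) and (A2). It is therefore equality, as required. ∎

Taking $\bar x$ empty shows that **every consistent diagram, and hence every explicit solved form, is satisfiable in every model**.

**Example 4.2.3.** With a single large colour, which we omit, $\exists y\,(y=f(x,y)\wedge y\ne x)$ becomes $\neg\exists y\,(x=y\wedge y=f(x,y))$. This says that $x\ne f(x,x)$.

### 4.3 Complete diagram

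**Definition 4.3.1.** A diagram is *$d$-complete* if every node of large colour at distance less than $d$ from a named node is inner or marked.

The *$d$-ball* of a tuple $\bar a$ of individuals is built breadth-first from $\bar a$. Each individual of large colour at distance less than $d$ is treated as follows. If it has a root in $G$, it is made inner and its children are added. Otherwise it is marked.

The $d$-ball is a $d$-complete diagram satisfied by $\bar a$. It is consistent by Property 4.1.2, and it has at most $|\bar a|(r+1)^d$ nodes.

Let $\Delta$ be a consistent diagram on $\bar x\bar y$, with sets $V$ and $R$ as above. Its *radius* is $1+h+|V\setminus R|$, where $h$ is the largest distance from $\nu(\bar x)$ to a node of $R$. The radius is at most $|V|$. If $R$ is empty we take it to be $0$.

**Property 4.3.2.** Let $\Gamma$ be a consistent $d$-complete diagram on $\bar x$, where $d$ is at least the radius of $\Delta$. Then $\Gamma(\bar x)$ implies either $\mathrm{Sol}_{\bar x}\Delta$ or its negation. We say that $\Gamma$ *accepts* or *rejects* $\Delta$, and this can be decided in polynomial time. In case of acceptance, $R$ maps injectively into $\Gamma$, preserving names, colours and equations.

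*Proof.* The only possible values for $R$ are found by following the equations of $\Delta$ from $\bar x$. Likewise, the only possible values for $H_w$ in $\beta_{u,w}$ are found by following equations from the value of $u$.

At each node, check the colour first. A root is then needed only at nodes of large colour and at distance less than the radius. These are inner or marked in $\Gamma$. So every value encountered is a node of $\Gamma$, and $\Gamma$ settles every test of root, colour or equality. ∎

Let $\varphi$ be the matrix of a prenex formula of length $n$ whose symbols lie in $G$. A *$\varphi$-diagram* is a consistent diagram on the variables of that formula, with at most $n$ nodes and no marks, in which every subterm of $\varphi$ can be evaluated as follows. For $f(t_1,\dots,t_l)$, first compute its colour. If that colour is singular, take the node of that colour. Otherwise take the inner node whose equation applies $f$ to the nodes of the $t_i$.

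A $\varphi$-diagram determines the truth value of $\varphi$. Every tuple satisfies one: take the values of the variables and subterms as nodes.

### 4.4 The solving algorithm

Let $\psi(\bar x)=Q_1\bar y_1\cdots Q_k\bar y_k\,\varphi$ be a $\Sigma_k$ formula of length $n$. Let $G$ consist of its symbols and those of the sets $F_q$ with $q$ closed.

1. Let $\mathcal D_k$ be the set of $\varphi$-diagrams, and put $N_k=n$.
2. For $j=k-1,\dots,1$, put $N_j=n(r+1)^{N_{j+1}}$. Let $\mathcal D_j$ be the set of consistent $N_{j+1}$-complete diagrams on $\bar x\bar y_1\cdots\bar y_j$ with at most $N_j$ nodes.
3. A diagram of $\mathcal D_k$ is *good* if it makes $\varphi$ true. For $j<k$ and $Q_{j+1}=\exists$, a diagram of $\mathcal D_j$ is good if it accepts some good diagram of $\mathcal D_{j+1}$. For $Q_{j+1}=\forall$, it is good if it accepts only good ones.
4. Return the disjunction of the formulas $\mathrm{Sol}_{\bar x}\Gamma$ for the good $\Gamma\in\mathcal D_1$.

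**Theorem 4.4.1.** For every signature and every compositional colouring, each formula is equivalent in $T_\chi$ to one of the following:

- *true*;
- *false*;
- a disjunction of explicit solved forms, without new free variables, which has both solutions and non-solutions in every model.

The transformation is effective when the colours of systems are computable.

*Proof.* Let $\psi_j$ be $\psi$ without its first $j$ blocks. We show by downward induction that a diagram of $\mathcal D_j$ implies $\psi_j$ if it is good, and $\neg\psi_j$ otherwise. This is clear for $j=k$.

Every tuple satisfies a diagram of $\mathcal D_{j+1}$, namely a ball or a $\varphi$-diagram. By induction and Property 4.2.2, $\exists\bar y_{j+1}\psi_{j+1}$ is equivalent to the disjunction of the solved forms of the good diagrams of $\mathcal D_{j+1}$. Similarly, $\exists\bar y_{j+1}\neg\psi_{j+1}$ is equivalent to the disjunction for the other diagrams. Property 4.3.2 completes the induction. The same equivalence for $j=0$ shows that the output is equivalent to $\psi$.

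If the output is empty, return *false*. Otherwise run the algorithm on $\neg\psi$, and return *true* if that output is empty. In the remaining case, both $\psi$ and $\neg\psi$ are satisfiable in every model. ∎

**Corollary 4.4.2.** The theory $T_\chi$ is complete. Over a finite signature, the first-order theory of $Tr$ with monadic second-order definable predicates is decidable, even when the predicates are part of the input. With these predicates, $Ra$ is an elementary substructure of $Tr$.

*Proof.* A sentence cannot fall under the third case of the theorem, and $T_\chi$ has a model.

For regular predicates, take $G=F$; no colour is open. Emptiness of regular sets is decidable, and a rational member of a non-empty one is computable [16]. The cardinality of a regular set is also computable [14]. So we can find the colours and list the finite classes.

Finally, a solved form quantifies only over subtrees of its free variables. It therefore has the same truth value in the models $Ra$ and $Tr$. ∎

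**Corollary 4.4.3.** Let $F$ be arbitrary, and let $F^+$ be its set of non-constant symbols. The theory of $(Tr,\mathit{finite})$ is axiomatized by the five axiom schemes of [8] together with those of the following that apply:

- if $F$ is finite, every individual has a root in $F$;
- if $F^+$ is finite, every non-*finite* individual has a root in $F^+$;
- if $F$ has no constant, no individual is *finite*;
- if there is exactly one infinite tree, with root $f$, then $\neg\mathit{finite}(x)\to x=f(x,\dots,x)$.

*Proof.* These axioms hold in $Tr$. Singular colours arise only when $F$ is a finite set of constants, or when there is exactly one infinite tree. The additional axioms thus give (A4), (A6) and the singular part of (A7).

The two axioms of [8] on *finite* give (A5): a node is *finite* exactly when it reaches no cycle and no non-*finite* leaf. Each large colour contains infinitely many rational trees. Their defining systems give distinct individuals of that colour, by (A1), (A2), (A3) and (A5). ∎

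## 5 Complexity of first-order constraints

We now fix a polynomial colouring and work in $Tr$. Put $\gamma=|C|$.

A *universe* is a non-empty set $U$ of colours such that the children of a tree with colour in $U$ have their colours in $U$. Examples are given by all trees, the finite trees, and the well-sorted trees.

Let $\mathrm{SAT}_k(U)$ be the problem of deciding $\Sigma_k$ sentences whose variables range over the trees with colours in $U$. The algorithm applies if we keep only the diagrams whose named nodes have colours in $U$, and we do so throughout. Polynomial bounds may depend on $\chi$ and $k$.

### 5.1 Fork

**Definition 5.1.1.** A *fork* consists of a large colour $q\in U$, a term $t(x,y,\bar z)$ in which each variable occurs exactly once, and colours for $\bar z$, such that $t$ has colour $q$ when $x$ and $y$ do. The fork is *closed* if every subterm containing $x$ then has a closed colour.

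The universe has **type 1** if it has no fork, **type 2** if it has a fork but no closed fork, and **type 3** if it has a closed fork.

Draw an edge $q\to q'$ when some tree of colour $q$ has a child of colour $q'$. The *component* of a tree is the strongly connected component of its colour.

We consider paths which go from a tree of the universe to a specified child, and so on. All their trees except the last are required to have a large colour and a root in $G$. Such a path is *closed* if those colours are closed. Put $\lambda(d)=(d+1)(rd+1)^{2\gamma}$.

**Property 5.1.2.** In type 1, at most $\lambda(d)$ paths of length at most $d$ start at a given tree. In type 2, the same holds for closed paths. Moreover, in type 2, at most $(r+1)^\gamma$ closed paths from a given tree stay in its component and end at a tree of open colour.

*Proof.* Call a step a *turn* if it stays in the current component while another child also belongs to that component. From either of these two children, a sequence of edges leads back to the colour of the parent. Composing the corresponding symbols gives a fork. So there is no turn in type 1.

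Suppose that a closed path has turns at two trees of the same colour. The segment between them serves as the branch of $x$, and the other child at the first turn starts the branch of $y$. This is a closed fork. So in type 2 a closed path has at most $\gamma$ turns.

A path changes component at most $\gamma$ times. Every step which is neither a turn nor such a change is forced. The path is thus determined by its length and by the times and directions of at most $2\gamma$ steps. A closed path which stays in one component and ends at an open colour is determined by the directions of its turns alone. ∎

### 5.2 General upper bounds

**Property 5.2.1.** The problem $\mathrm{SAT}_k(U)$ is in $(k-1)$-NEXPTIME. In type 1 it is in $\Sigma_k^p$.

*Proof.* We have $r,|G|=O(n)$, so $N_j\le\exp_{k-j}(n^{O(1)})$ and $|\mathcal D_j|\le 2^{N_j^{O(1)}}$. A sentence is true exactly when $\mathcal D_1$ contains a good diagram. Guess this diagram, and check it by exhaustive search through $\mathcal D_2,\dots,\mathcal D_k$. This takes time $\exp_{k-1}(n^{O(1)})$.

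In type 1, Property 5.1.2 bounds the size of balls, so we may take $N_j=n\lambda(N_{j+1})$. All diagrams then have polynomial size. They can be chosen by a polynomial-time machine with $k$ alternating phases. ∎

The same count shows that steps 1–4 solve a $\Sigma_k$ formula with free variables in deterministic time $\exp_k(n^{O(1)})$.

### 5.3 Small witnesses

In type 2, the two innermost blocks together cost only one exponential. The idea is to keep the parts of a witness that have short descriptions, and to replace the rest by trees whose roots lie outside $G$.

**Property 5.3.1.** In type 2 there is a polynomial $s$ with the following property. Let $\exists\bar y\,\forall\bar z\,\varphi(\bar x,\bar y,\bar z)$ be a formula, or the innermost part of a prenex formula, of total length $n$. It holds at $\bar a$ if and only if there is a consistent $n$-complete diagram $\Gamma'$ on $\bar x\bar y$ such that:

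1. $\Gamma'$ consists of the $d$-ball of $\bar a$, for some $d\le s(n)$, and at most $s(n)$ further nodes;
2. $\bar a$ satisfies $\mathrm{Sol}_{\bar x}\Gamma'$;
3. $\Gamma'$ rejects every $\varphi$-diagram which makes $\varphi$ false.

*Proof.* Conditions 2 and 3 are sufficient by Property 4.2.2. For necessity, take $\bar b$ such that $\forall\bar z\,\varphi(\bar a,\bar b,\bar z)$ holds. Let $K_d$ be the set of nodes of the $d$-ball of $\bar a$.

*First part: construction.* We maintain an integer $\rho$ and a finite set $P$ of trees, some of which are *developed*. A developed tree has a large colour, a root in $G$, and its children in $P\cup K_\rho$.

Initially $\rho=0$, the set $P=P_0$ consists of $\bar b$ and the trees of singular colour, and nothing is developed. Apply the following rules as long as possible.

- **(a)** If $P$ meets $K_{\rho+n}\setminus K_\rho$, increase $\rho$ by $n$.
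- **(b)** Let $u\in P$ be undeveloped and of open colour. Suppose that $u$ belongs to a set $H$ of at most $n$ trees with large colours and roots in $G$, all reachable from $u$ inside $H$, whose children lie in $H\cup P\cup K_{\rho+n}$. Add $H$ to $P$, develop its members, and increase $\rho$ by $n$.
- **(c)** Let $u\in P$ be undeveloped and of closed large colour. Suppose that $u$ ends a path of length less than $n$ from $\bar b$, whose other trees are developed. Add the children of $u$ to $P$, and develop $u$.

*Second part: the construction has polynomial length.* Order the components so that no edge goes backwards. Consider any finite run. Let $B_\kappa$ and $C_\kappa$ count the applications of (b) and (c) with $u$ in the component $\kappa$. Let $E_\kappa$ count the trees of $\kappa$ which enter $P$ either initially, or by (c) as a child of a tree of an earlier component. Then

$$E_\kappa\le |P_0|+r\sum_{\kappa'<\kappa}C_{\kappa'},\qquad B_\kappa\le(r+1)^\gamma E_\kappa,\qquad C_\kappa\le\lambda(n)\Bigl(n+rn\sum_{\kappa'\le\kappa}B_{\kappa'}\Bigr).$$

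The first inequality is immediate.

For the second, note that rule (b) adds no undeveloped tree. Trace an undeveloped tree of $\kappa$ back through the applications of (c) which produced it. This gives a closed path inside $\kappa$ starting at a tree counted by $E_\kappa$, and Property 5.1.2 applies.

For the third, cut the path in rule (c) after its last tree developed by (b), if there is one. What remains is a closed path of length less than $n$. It starts at a member of $\bar b$, or at a child of a member of a set $H$ counted by some $B_{\kappa'}$ with $\kappa'\le\kappa$. Property 5.1.2 applies again.

There are at most $\gamma$ components, so by induction all these numbers are polynomial in $n$, and so is $|P|$. Each application of (a) brings a new member of $P$ into $K_\rho$. The construction therefore stops, with $\rho$ polynomial in $n$.

*Third part: the diagram.* Since (a) does not apply, $P^\circ=P\setminus K_\rho$ is disjoint from $K=K_{\rho+n}$. Let $\Gamma$ be the $(\rho+n)$-ball of $\bar a$ together with the nodes $P^\circ$, where the developed members of $P^\circ$ are inner and $\bar y$ names $\bar b$. This diagram is satisfied by $(\bar a,\bar b)$, so it is consistent.

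Obtain $\Gamma'$ by marking the undeveloped members of $P^\circ$ which have an open colour. It is still consistent and satisfies condition 1. The new marks are not reachable from $\bar x$, so $\mathrm{Sol}_{\bar x}\Gamma'=\mathrm{Sol}_{\bar x}\Gamma$. This gives condition 2.

To see that $\Gamma'$ is $n$-complete, take a path of length less than $n$ from a named node to a node of large colour. If it meets $K$, it first does so in $K_\rho$. It then ends in $K_{\rho+n-1}$, at an inner or marked node. Otherwise it runs from $\bar b$ through developed trees. Since (c) does not apply, its end is developed or has an open colour, and so is again inner or marked.

*Fourth part: condition 3.* Suppose that $\Gamma'$ accepts a $\varphi$-diagram $\Delta$ which makes $\varphi$ false. Let $R$ be the part of $\Delta$ reachable from $\bar x\bar y$. Property 4.3.2 maps $R$ into $\Gamma'$. Since $\Gamma$ has the same equations and colours, and $\Delta$ has no marks, this map is a valuation $\eta$ satisfying $\delta_{\Delta|R}$ at $(\bar a,\bar b)$.

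But $\mathrm{Sol}_{\bar x\bar y}\Delta$ is false at $(\bar a,\bar b)$. So some $\beta_{u,w}$ holds there. Extend $\eta$ to $H_w$ by its witnesses.

If $\eta$ sent every inner node of $H_w$ to an inner node of $\Gamma$, the equations of $\Gamma'$ would also witness $\beta_{u,w}$, contrary to acceptance. So take an inner node $h\in H_w$, as near to $w$ as possible, such that $\eta(h)$ is not inner in $\Gamma$.

Then $\eta(h)$ is a node of large colour at distance less than $n$ from a named node, so it is marked in $\Gamma'$. It is not marked in $\Gamma$, because its root is in $G$. Hence it is an undeveloped member of $P$ of open colour.

Let $H$ be the image under $\eta$ of the inner nodes reachable from $h$ inside $H_w$. The children of its members lie in $H$, or in $\eta(R)\subseteq K\cup P$, or have singular colours and so lie in $P$. Thus rule (b) applies to $\eta(h)$, a contradiction. ∎

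**Property 5.3.2.** In type 2, $\mathrm{SAT}_2(U)$ is in $\Sigma_2^p$, and $\mathrm{SAT}_k(U)$ is in $(k-2)$-NEXPTIME for $k\ge3$.

*Proof.* For $k=2$ the tuple $\bar a$ is empty, so $\Gamma'$ has polynomial size. Guess it, and check condition 3 universally.

In general, $\Gamma'$ has radius at most $d^*=2s(n)+1$ in $\bar x$. Given a consistent $d^*$-complete diagram satisfied by $\bar a$, of size $2^{n^{O(1)}}$, we can read off the required balls. There are $2^{n^{O(1)}}$ ways to add the further nodes and the names. Property 4.3.2 then tests conditions 2 and 3. So the two innermost blocks, negated if necessary, are evaluated in time $2^{n^{O(1)}}$.

We may therefore stop the algorithm at $\mathcal D_{k-2}$, using $d^*$-complete diagrams and $N_{k-2}=n(r+1)^{d^*}$. Now $N_1\le\exp_{k-2}(n^{O(1)})$, and we conclude as in Property 5.2.1. ∎

### 5.4 Lower bounds

Fix a fork, closed if possible, and let $Q$ be the infinite set of trees of colour $q$. Each sentence below begins by existentially choosing values $\bar p$ of the prescribed colours for $\bar z$. The other displayed variables range over $Q$.

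The map $\langle x,y\rangle=t(x,y,\bar p)$ is injective from $Q^2$ to $Q$. We call its values *pairs*. Put $\mathsf L\langle x,y\rangle=x$ and $\mathsf R\langle x,y\rangle=y$, and put $\mathsf Lw=\mathsf Rw=w$ when $w$ is not a pair.

If the fork is closed, we modify $\mathsf L$ on non-pairs. Suppose that $w$ agrees with $t$ in symbols and colours along the branch of $x$, comparing only the colour at its end. Then $\mathsf Lw$ is the subtree of $w$ at that end. Otherwise $\mathsf Lw=w$. The graph of this function is $\Sigma_1$: a first disagreement is either a different colour, or one of the finitely many other roots of a closed colour.

The graphs of $\mathsf L$ and $\mathsf R$ are always $\Sigma_2$. We can name the subterms of a formula either existentially or universally. This gives two facts, with polynomial size bounds:

- a quantifier-free formula in $\mathsf L,\mathsf R,\langle\cdot,\cdot\rangle$ is equivalent to a $\Sigma_2$ formula and to a $\Pi_2$ formula;
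- if the fork is closed and $\mathsf R$ does not occur, it is equivalent to a $\Sigma_1$ formula and to a $\Pi_1$ formula.

Put $\pi_i=\mathsf L\mathsf R^i$ and $[c_0,\dots,c_l]=\langle c_0,\langle c_1,\dots,\langle c_l,c_l\rangle\dots\rangle\rangle$. Then $\pi_i[c_0,\dots,c_l]=c_i$ for $i\le l$.

The first construction uses $\mathsf L$ alone to force an exponentially large tree of pairs. Write $w_i=\mathsf L^{i-1}w$. Call $w$ an *$n$-heap* if

$$w_i=\langle w_{i+1},w_{2i}\rangle\qquad(1\le i<2^n).$$

Its *cells* are the $w_i$ with $2^n\le i<2^{n+1}$. Given any $d_0,\dots,d_{2^n}\in Q$, downward recursion on $i$ constructs an $n$-heap with $w_{2^n+l}=\langle w_{2^n+l+1},d_l\rangle$ for $0\le l\le2^n$.

**Property 5.4.1.** If the fork is closed, being an $n$-heap is expressed by a $\Pi_1$ formula of polynomial size. On heaps, a $\Sigma_1$ formula of polynomial size expresses that $x$ is the cell with a given binary address.

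*Proof.* Code each bit by an equality between two variables. For $\alpha\in\{0,1\}^l$, let $\mathrm{At}_l(w,\alpha,x)$ say that there are $x_0=w,x_1,\dots,x_l=x$ and $y_1,\dots,y_l$ such that, for each $j$,

$$x_{j-1}=\langle\mathsf Lx_{j-1},y_j\rangle,\qquad x_j=y_j\ \text{ if }\alpha_j=0,\qquad x_j=\mathsf Ly_j\ \text{ if }\alpha_j=1.$$

This formula is $\Sigma_1$. Let $i$ have binary expansion $1\alpha$. If the heap equations hold below $i$, then $\mathrm{At}_l(w,\alpha,x)$ holds exactly when $x=w_i$. Taking $l=n$ proves the second assertion.

For the first, require $w=\langle\mathsf Lw,\mathsf Lw\rangle$. Require also, for all $l<n$, all $\alpha\ne1^{n-1}$ of length $l$, and all $x,y$,

$$\mathrm{At}_l(w,\alpha,x)\wedge x=\langle\mathsf Lx,y\rangle\ \to\ \mathsf Lx=\langle\mathsf{LL}x,\mathsf{LL}y\rangle.$$

The first requirement is heap equation $1$. Given heap equations $1,\dots,i$ with $i\le2^n-2$, the instance for $i$ is exactly heap equation $i+1$. Induction proves the equivalence. ∎

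**Definition 5.4.2.** A *move* $\mu$ is a finite set of maps $Q^m\to Q^m$. Each output coordinate is obtained by applying a composition of $\mathsf L$ and $\mathsf R$ to one input coordinate. We write $\bar u\to_\mu\bar v$ if one of these maps sends $\bar u$ to $\bar v$.

A tuple $\bar u$ is *safe for $e$ steps* if every sequence of at most $e$ steps from $\bar u$ applies $\mathsf L$ and $\mathsf R$ only to pairs.

A formula $J(\bar u,\bar v)$ *iterates $\mu$ $e$ times* if $\bar u\to_\mu^e\bar v$ implies $J(\bar u,\bar v)$, and the converse holds whenever $\bar u$ is safe for $e$ steps.

**Property 5.4.3.** Fix $j\ge0$. From $\mu$ and $n$ in unary, we can construct in polynomial time a $\Sigma_{j+2}$ formula which iterates $\mu$ $\exp_j(n)$ times. If the fork is closed, we can obtain $\exp_{j+1}(n)$ times instead.

*Proof, first part: $j=0$.* Chaining $n$ copies of $\to_\mu$ gives a $\Sigma_2$ formula for $n$ steps.

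Now let the fork be closed. Say that $x$ *stores* $\bar c$ if $x=\langle\mathsf Lx,[\bar c]\rangle$; a tree stores at most one $m$-tuple. Let $\mathrm{Next}(\bar c,\bar c_1,\dots,\bar c_g)$ say that the $g$ maps of $\mu$ send $\bar c$ to the $\bar c_i$, applying $\mathsf L$ and $\mathsf R$ only to pairs. This is $\Sigma_1$, since each application can be written $a=\langle a',a''\rangle$.

Let $J(\bar u,\bar v)$ assert that there is an $n$-heap such that:

- its first cell stores $\bar u$;
- if $x$ is its last cell, then $\mathsf Lx$ stores $\bar v$;
- whenever a cell $x$ stores $\bar c$ and $\mathrm{Next}(\bar c,\bar c_1,\dots,\bar c_g)$ holds, $\mathsf Lx$ stores one of the $\bar c_i$.

This formula is $\Sigma_2$ by Property 5.4.1. Any sequence of $2^n$ steps can be stored in such a heap. Conversely, if $\bar u$ is safe, induction along the cells shows that they store a sequence of $2^n$ steps from $\bar u$ to $\bar v$.

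*Proof, second part: from $j$ to $j+1$.* Let $\sigma$ be the move on $Q^{2m+1}$ with the two maps

$$(w,\bar u,\bar v)\mapsto(\pi_0w,\bar u,\bar c),\qquad(w,\bar u,\bar v)\mapsto(\pi_1w,\bar c,\bar v),$$

where $\bar c=(\pi_2w,\dots,\pi_{m+1}w)$. By induction, let the $\Sigma_{j+2}$ formula $J$ iterate $\sigma$ $e$ times. Put

$$J'(\bar u,\bar v):=\exists w\,\forall w'\bar u'\bar v'\,\bigl(J(w\bar u\bar v,\,w'\bar u'\bar v')\to(\bar u'\to_\mu\bar v')\bigr).$$

The conclusion can be written in $\Pi_2$ form, so $J'$ is $\Sigma_{j+3}$.

If $J'$ holds, every triple reached from $(w,\bar u,\bar v)$ in $e$ steps satisfies $\bar u'\to_\mu\bar v'$. By induction on $e$, this gives $\bar u\to_\mu^{2^e}\bar v$.

Conversely, given such a sequence, build $w$ recursively as $[w',w'',\bar c]$. Here $\bar c$ is the midpoint of the sequence, and $w',w''$ are built for its two halves. Then $(w,\bar u,\bar v)$ is safe for $e$ steps, so $J$ describes exactly the triples reached, and $J'$ holds. ∎

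We use the following consequence of the torus tiling theorem [1, Theorem 6.1.2]. Let $i\ge1$. For each language in $i$-NEXPTIME, there is a finite set $\Theta$ of tiles with horizontal and vertical compatibility relations, and a polynomial-time map with the following property. It sends each input to a unary number $n$ and a word $\theta_0\cdots\theta_{l-1}$ with $1\le l\le n$. The input belongs to the language exactly when the torus of side $\exp_i(n)$ has a tiling whose first row begins with that word.

**Property 5.4.4.** If there is a fork, $\mathrm{SAT}_k(U)$ is $(k-2)$-NEXPTIME-hard for $k\ge3$. If there is a closed fork, it is $(k-1)$-NEXPTIME-hard for $k\ge2$.

*Proof, first part: $k\ge3$.* Apply Property 5.4.3 with $j=k-3$, and let $e$ be the number of iterations obtained. It suffices to express tilings of the torus of side $2^e$ by a $\Sigma_k$ sentence.

View $a\in Q$ as a square with quarters $a^{\varepsilon\zeta}=\pi_{2\varepsilon+\zeta}a$, where $\varepsilon,\zeta\in\{0,1\}$. Subdividing $e$ times gives a $2^e\times2^e$ array. Consider three moves:

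- the horizontal move sends $(a,b)$ to $(a^{\varepsilon0},a^{\varepsilon1})$ or $(a^{\varepsilon1},b^{\varepsilon0})$, for either $\varepsilon$;
- the vertical move sends $(a,b)$ to $(a^{0\zeta},a^{1\zeta})$ or $(a^{1\zeta},b^{0\zeta})$, for either $\zeta$;
- the initial move sends $(a_0,\dots,a_{l-1})$ to the first $l$ members of $(a_0^{00},a_0^{01},a_1^{00},a_1^{01},\dots)$.

Start from $(a,\dots,a)$. By induction, $e$ steps of these moves yield, respectively, exactly the horizontal neighbours on the torus, exactly the vertical neighbours, and the first $l$ entries of the first row.

Our sentence chooses $\bar p$, distinct elements $c_\theta$ for $\theta\in\Theta$, and $a$. For each of the three moves it asserts

$$\forall\bar v\,\bigl(J_\mu((a,\dots,a),\bar v)\to\mathrm{Check}_\mu(\bar v)\bigr).$$

Here $\mathrm{Check}_\mu$ is the quantifier-free statement that $\bar v$ codes compatible tiles, or the initial word. The sentence is $\Sigma_{j+3}=\Sigma_k$.

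If it is true, the array is a tiling. Conversely, a tiling gives an element $a$ built with $[\cdot,\cdot,\cdot,\cdot]$ to depth $e$. Its starting tuples are safe for $e$ steps, so the sentence is true.

*Proof, second part: $k=2$ and a closed fork.* Choose existentially $\bar p$, an element $c$, and one $2n$-heap for each tile $\theta$. Addresses of length $2n$ are the positions of the torus of side $2^n$. Say that a position carries $\theta$ if the corresponding cell $x$ of the heap for $\theta$ satisfies $x=\langle\mathsf Lx,c\rangle$. Every assignment of tiles can be represented in this way.

Adjacency of addresses is a Boolean formula of polynomial size. Uniqueness of tiles, compatibility and the initial condition are universal statements about addresses and cells, with $\mathrm{At}_{2n}$ occurring only in premises. Together with the heap conditions they form a $\Pi_1$ formula, so the sentence is $\Sigma_2$. ∎

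### 5.5 The classification

**Theorem 5.5.1.** Let $F$ be any signature, $\chi$ any polynomial colouring, and $U$ any universe containing at least two trees. Then $\mathrm{SAT}_k(U)$ is complete for the following class.

| Universe | $k=1$ | $k=2$ | $k\ge3$ |
|---|---|---|---|
| type 1 | NP | $\Sigma_2^p$ | $\Sigma_k^p$ |
| type 2 | NP | $\Sigma_2^p$ | $(k-2)$-NEXPTIME |
| type 3 | NP | NEXPTIME | $(k-1)$-NEXPTIME |

*Proof.* The upper bounds are Properties 5.2.1 and 5.3.2. The exponential lower bounds are Property 5.4.4. For the others, quantified Boolean formulas with $k$ blocks are $\Sigma_k^p$-complete [18]. Replace each Boolean variable by an equality between two tree variables. ∎

**Corollary 5.5.2.** The table of the introduction holds for $(Tr,\mathit{finite})$. Suppose now that $F$ has at least two symbols, one of which has arity at least two. Then the pure algebra $Tr$ has type 3 if $F$ is finite, and type 2 if $F$ is infinite. The same holds for the algebra of finite trees, provided $F$ has a constant.

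*Proof.* With all arities at most one there is no fork. Otherwise there are infinitely many infinite trees, and a term $f(x,y,\bar z)$ with infinite arguments is a fork. If $F^+$ is finite, the colour of the infinite trees is closed, so this fork is closed. If $F^+$ is infinite, every colour is open.

For the last two assertions, use respectively the one-colour colouring and the universe of finite trees. The only colour involved is closed exactly when $F$ is finite. In all cases the reductions use no predicate outside the stated language. ∎

**Example 5.5.3.** The theorem also applies to many-sorted datatypes and codatatypes, since the sentences in the reductions can be taken well sorted. Lists of natural numbers have type 1, although *cons* is binary. Binary trees given by finitely many constructors have type 3, so their $\exists^*\forall^*$ theory is already NEXPTIME-complete.

## 6 Discussion and conclusion

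The completeness theorem and the solver of [8] extend to every signature and every finite compositional colouring. In particular, the decidability result of Comon and Delor extends from finite trees to infinite trees with arbitrary regular predicates. For polynomial colourings, the cost of each quantifier block is now known exactly. It depends only on whether a colour can reproduce itself twice, and on whether one of the two branches can do so through colours with finitely many roots.

In the complexity results the signature and the colouring are fixed. When the automata are part of the input, we have proved decidability but have not determined the complexity. The solver enumerates diagrams and has not been implemented. A practical version should generate them on demand, using the top-down propagation of constraints introduced in [8].
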